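\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Trop}{Trop}

\title{Tropical critical points and iterated adjunction on Schubert varieties}
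\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the tropical critical point of a mirror superpotential records a tower of fibrations of the original variety. The tower is defined by birational geometry alone. Starting from a divisor, one subtracts as much of the anticanonical class as possible, passes to the Iitaka fibration of the remainder, and repeats with the normal class of that fibration. We prove this for every divisor on every Schubert variety of a symmetrisable Kac--Moody group, singular or not, and more generally for equivariant log Calabi--Yau compactifications of a Schubert cell times a torus. The tower is a chain in the weak order, and it gives an explicit formula for the tropical critical point. For the full flag variety we obtain Judd's conjecture in all Lie types.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
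\tableofcontents

\section{Introduction}

Let $\lambda$ be a dominant weight of $G=SL_n(\C)$. Judd [J] showed that the superpotential $\W_{t^\lambda}$ mirror to $G/B$ has exactly one totally positive critical point $p_\lambda$ over the Puiseux series. Its valuation is the \emph{tropical critical point}. He found that it is governed by an expression $\lambda=\sum c_P\lambda_P$, where $P$ runs over a chain of parabolic subgroups and $\lambda_P$ is the anticanonical class of $G/P$. When the $c_P$ are integers he formed the corresponding product $\omega_\lambda^{-1}$ of anticanonical sections. He conjectured that $\omega_\lambda^{-1}$ and $p_\lambda$ give the same point of every string polytope.

Behind this conjecture is the question of what the tropical critical point means. We give an answer which does not refer to parabolic subgroups, and prove it for varieties which need not be homogeneous, smooth or Fano.

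Let $X$ be a normal projective variety and $L$ a $\Q$-Weil divisor. For a dominant rational map $\pi$ out of $X$, let $N_\pi$ be the first Chern class of the normal sheaf to its fibres. Thus $N_{\mathrm{id}}=-K_X$. Put $\pi_1=\mathrm{id}$ and $L_1=L$, and as long as $\pi_j$ is not constant define
\begin{equation}\label{e:process}
\begin{gathered}
c_j=\max\{c: L_j-cN_{\pi_j}\text{ is $\Q$-linearly equivalent to an effective divisor}\},\\
L_{j+1}=L_j-c_jN_{\pi_j},\qquad \pi_{j+1}=\text{the Iitaka fibration of }L_{j+1}.
\end{gathered}
\end{equation}
We call this \emph{iterated adjunction}. The first step is classical. If $X$ is smooth and uniruled and $L$ is ample, then $1/c_1$ is the Fujita invariant, and $c_1$ is the time at which the minimal model program with scaling of $L$ stops. For $G/B$ the process gives Judd's chain of parabolics.

\begin{example}\label{ex:F1}
Let $X$ be the Schubert surface for $s_1s_2$ in $SL_3/B$, which is $\mathbb{P}^2$ blown up at a point. Its Schubert divisors are a fibre $D_1$ of the ruling and the exceptional curve $D_2$, and $-K_X=3D_1+2D_2$. Let $L=\lambda_1D_1+\lambda_2D_2$. If $\lambda_1/3\le\lambda_2/2$ the process has one step, with $c_1=\lambda_1/3$. Otherwise $c_1=\lambda_2/2$, the map $\pi_2$ is the ruling, $N_{\pi_2}=2D_1$ and $c_2=\lambda_1/2-3\lambda_2/4$. The superpotential is
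$$\W=a_1+a_2+\frac{t^{\lambda_1}}{a_1a_2}+\frac{t^{\lambda_2}}{a_2}.$$
Its positive critical point has valuation $(c_1,c_1)$ in the first case and $(c_1+c_2,c_1)$ in the second.
\end{example}

Now let $G$ be a symmetrisable Kac--Moody group, $C_w=BwB/B$ a Schubert cell and $S$ a torus, which may be trivial. The product $C_w\times S$ has a standard logarithmic volume form. We call a $B\times S$-equivariant normal projective compactification $X$ \emph{admissible} if this form has a pole along every boundary divisor. All Schubert varieties in all $G/P$ are admissible, and so are Bott--Samelson varieties, projective toric varieties and projective horospherical varieties.

The mirror of $X$ has a toric chart $(a_1,\dots,a_\ell,\zeta)$ for each reduced word of $w$, where $\zeta$ lies in the dual torus $S^\vee$. A superpotential has the form
$$\W_q=a_1+\dots+a_\ell+\sum_D q_D\,\zeta^{\xi_D}\Psi_D(a),$$
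with one summand for each boundary divisor $D$. The functions $\Psi_D$ are required to satisfy a positivity and a reciprocity condition (Definition \ref{d:mirror}). For Schubert, toric and horospherical varieties we write them down and verify these conditions. For the other cases see Remark \ref{r:exist}.

Our main result combines Proposition \ref{p:tower} and Theorem \ref{t:main}. In it, $\sigma_v$ is the standard equation of the opposite Schubert divisors in $C_v$.

\begin{theorem}\label{t:intro}
Let $X$ be admissible and let $L=\sum\lambda_DD$ be any $\Q$-divisor supported on the boundary.
\begin{enumerate}
\item Iterated adjunction stops after finitely many steps. Each $\pi_j$ is a projection $C_w\times S\to C_{v_j}\times S_j$, where $w=v_1\ge v_2\ge\cdots$ is a chain in the weak order. The process singles out a canonical divisor
$$\Theta_L=L+\dv\Big(\chi^y\prod_j\sigma_{v_j}^{c_j}\Big),\qquad y\in X^*(S)_\Q.$$
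\item If the $q_D$ are positive Puiseux series with $\val q_D=\lambda_D$, then any superpotential $\W_q$ for $X$ has a unique positive critical point. In the chart of any reduced word passing through the $v_j$, it satisfies
$$\val a_k=\sum_{j:\ \ell(v_j)\ge k}c_j,\qquad \val\zeta=y.$$
\end{enumerate}
\end{theorem}

Every divisor class has a representative supported on the boundary. So for every class, the valuations of the coordinates of the critical point are the times at which the successive fibres collapse. In Section 7 we describe the tropical critical points of a Schubert variety as ideal fillings of its inversion set. In Section 8 we deduce the following.

\begin{cor}\label{c:intro}
Judd's conjecture \textup{[J, Conjecture 9.1]} holds, for $SL_n$ and for every simply connected simple group.
\end{cor}

Several earlier results are close to ours. For toric varieties the tropical critical point is the distinguished point of the moment polytope constructed by Fukaya, Oh, Ohta and Ono [FOOO]. Shrinking a polytope is related to adjunction in [DHNP], and to the minimal model program in [GW] and, for horospherical varieties, in [P]. Judd and Rietsch [JR] proved that any positive Laurent polynomial with the origin in the interior of its Newton polytope has a unique positive critical point, and characterised its valuation. The last step of our proof is the easy half of their characterisation. In type $A$, ideal fillings have been related to Lusztig's coordinates and to Toeplitz matrices by L\"udenbach [Lu] and Rietsch [R2]. Superpotentials with one term for each Schubert divisor were introduced by Rietsch [R1] for $G/P$, by Rietsch and Williams [RW] for Grassmannian Schubert varieties, and by Li, Rietsch and Yang [LRY] for general Schubert varieties.

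The main new ingredient is Proposition \ref{p:key}, which determines the functions on a Schubert cell having no pole along a given set of boundary divisors. We use it twice. For $G$ it identifies the Iitaka fibrations, and for the Langlands dual group it locates the critical point. Its proof uses the action of $B$. We do not prove the analogue of Theorem \ref{t:intro} for arbitrary compactified cluster varieties.

\section{Background and Notation}

Let $G$ be the simply connected Kac--Moody group over $\C$ of a symmetrisable generalised Cartan matrix, with the usual subgroups $T,B,B_-,U,U_-$. Our reference is [Ku]. The simple roots and coroots are $\alpha_i$ and $\alpha_i^\vee$, the fundamental weights are $\varpi_i$, and $\rho=\sum\varpi_i$. The height of a root or coroot is denoted by $\hgt$. Let $e_i,f_i$ be the Chevalley generators and put
$$\x_i(a)=\exp(ae_i),\qquad \y_i(a)=\exp(af_i),\qquad \dot s_i=\x_i(-1)\y_i(1)\x_i(-1).$$
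A computation in $SL_2$ gives
\begin{equation}\label{e:sl2}
\y_i(b)=\x_i(b^{-1})\,\dot s_i\,g_i(b),\qquad\text{where}\quad g_i(b)=\alpha_i^\vee(b)\x_i(b^{-1})\in B.
\end{equation}
For a dominant weight $\lambda$, let $\eta_\lambda$ be a highest weight vector of the integrable module $V_\lambda$. Let $\Delta_{v\lambda}(g)$ be the coefficient of the extremal vector $\dot v\eta_\lambda$ in $g\eta_\lambda$.

Fix an element $w$ of the Weyl group, of length $\ell$. If $w=vv'$ and the lengths add, we call $v$ a \emph{prefix} and $v'$ a \emph{suffix} of $w$. For a reduced word $\ii=(i_1,\dots,i_\ell)$ of $w$ put
$$w_l=s_{i_1}\cdots s_{i_l},\qquad \beta_k=w_{k-1}\alpha_{i_k},\qquad h_{k,l}=\hgt(s_{i_l}\cdots s_{i_{k+1}}\alpha_{i_k}^\vee)\ge1\quad(k\le l).$$
The $\beta_k$ form the inversion set $\Phi_w$, and $v$ is a prefix of $w$ if and only if $\Phi_v\subset\Phi_w$.

The cell $C_w=BwB/B$ is an affine space, with coordinates
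$$(z_1,\dots,z_\ell)\mapsto \x_{i_1}(z_1)\dot s_{i_1}\cdots\x_{i_\ell}(z_\ell)\dot s_{i_\ell}B.$$
The group $U$ acts transitively on it, through a finite dimensional unipotent group generated by the $\x_i$. For each prefix $v$ there is a $B$-equivariant projection $\pi_v:C_w\to C_v$ sending $wB$ to $vB$. For $v=w_l$ it forgets $z_{l+1},\dots,z_\ell$. We use it to regard $\C[C_v]$ as a subring of $\C[C_w]$. Finally put
$$\sigma_v=\Delta_{\rho}/\Delta_{v\rho}\in\C[C_v].$$
The locus $\sigma_v\neq0$ is the open Richardson variety $C_v^\circ=C_v\cap B_-B/B$.

Let $\K=\bigcup_N\R((t^{1/N}))$ be the real closed field of real Puiseux series. Its positive elements $\K_{>0}$ are the series with positive leading coefficient, and $\val$ is the leading exponent.

\section{Toric charts}

Each reduced word $\ii$ of $w$ gives a toric chart
$$\y_\ii:(\C^*)^\ell\to C_w^\circ,\qquad (b_1,\dots,b_\ell)\mapsto\y_{i_1}(b_1)\cdots\y_{i_\ell}(b_\ell)B.$$
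In this chart $\pi_{w_l}$ forgets $b_{l+1},\dots,b_\ell$. The transition maps between these charts are subtraction-free, by the rank two formulas [BZ, Section 7]. Put $\omega_w=d\log b_1\wedge\dots\wedge d\log b_\ell$.

\begin{lemma}\label{l:chart}
We have $\sigma_{w_l}=\prod_{k\le l}b_k^{-h_{k,l}}$ and $\omega_w=\pm\,dz_1\wedge\dots\wedge dz_\ell/\sigma_w$. In particular $\omega_w$ is independent of $\ii$ up to a scalar.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{l:chart}}:
By \eqref{e:sl2}, the product $\y_{i_1}(b_1)\cdots\y_{i_l}(b_l)$ lies in $U\dot w_lhU$ with $h=\prod_k(s_{i_l}\cdots s_{i_{k+1}}\alpha_{i_k}^\vee)(b_k)$. Hence
\begin{equation}\label{e:minor}
\Delta_{w_l\lambda}\big(\y_{i_1}(b_1)\cdots\y_{i_l}(b_l)\big)=\prod_{k\le l}b_k^{\langle s_{i_{k+1}}\cdots s_{i_l}\lambda,\ \alpha_{i_k}^\vee\rangle}.
\end{equation}
Taking $\lambda=\rho$ gives the first formula.

For the second, write $w=s_iw'$ with $i=i_1$, and identify $\mathbb{A}^1\times C_{w'}$ with $C_w$ by $(z,p)\mapsto\x_i(z)\dot s_ip$. By \eqref{e:sl2} the chart becomes
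\begin{equation}\label{e:split}
(b_1,b')\mapsto\big(b_1^{-1},\ g_i(b_1)\,\y_{\ii'}(b')\big).
\end{equation}
The element $g_i(b_1)$ multiplies $dz_2\wedge\dots\wedge dz_\ell$ by $b_1^{\langle\rho-w'\rho,\alpha_i^\vee\rangle}=b_1^{1-h_{1,\ell}}$, and $dz_1=-b_1^{-1}d\log b_1$. The formula follows by induction on $\ell$. $\square$

\begin{lemma}\label{l:z}
\begin{enumerate}
\item The function $z_k$ is a homogeneous Laurent polynomial in $b_1,\dots,b_k$ with non-negative coefficients. For $l\le k$, each of its monomials has degree at least $-\hgt(s_{i_l}\cdots s_{i_{k-1}}\alpha_{i_k})$ in $b_l,\dots,b_k$. One monomial attains all of these bounds.
\item If deleting $i_k$ from $\ii$ leaves a reduced word for some $w'$, then the function $z_k$ depends only on $w'$ and not on $\ii$.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof of Lemma \ref{l:z}}:
(1) Let $i=i_k$ and $\eta=\eta_{\varpi_i}$. We have
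$$\x_{i_1}(z_1)\dot s_{i_1}\cdots\x_{i_k}(z_k)\dot s_{i_k}\,\eta=\dot w_{k-1}\,u_-\,(z_k\eta+\dot s_i\eta),$$
where $u_-\in U_-$ is a product of root elements for roots other than $-\alpha_i$. Therefore
$$z_k=\frac{\Delta_{w_{k-1}\varpi_i}}{\Delta_{w_k\varpi_i}}\big(\y_{i_1}(b_1)\cdots\y_{i_k}(b_k)\big).$$
The denominator is the monomial \eqref{e:minor}. The numerator is homogeneous and has non-negative coefficients. In finite type this is [BZ, Theorem 5.8], and in general it follows by folding from the positivity of the canonical basis [L, Theorem 14.4.13].

Suppose that $\prod b_l^{d_l}$ occurs in the numerator. By the contravariant form, the vector $e_{i_{l-1}}^{d_{l-1}}\cdots e_{i_1}^{d_1}\dot w_{k-1}\eta$ is non-zero. If $s_ju>u$ then $U(\mathfrak n_-)\dot u\eta$ is stable under $e_j$ and contains $\dot s_j\dot u\eta$. So by induction on $l$ our vector lies in $U(\mathfrak n_-)\dot s_{i_l}\cdots\dot s_{i_{k-1}}\eta$. Comparing weights gives
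$$d_l+\dots+d_k\ge\hgt(\varpi_i-s_{i_l}\cdots s_{i_{k-1}}\varpi_i).$$
By \eqref{e:minor}, setting $b_k=0$ leaves one monomial, and it gives equality for all $l$. The denominator has degree $\hgt(\varpi_i-s_{i_l}\cdots s_{i_k}\varpi_i)$ in $b_l,\dots,b_k$. Subtracting proves (1).

(2) Consider one braid move. It changes only the coordinates in the positions of the braid, and there it reverses the order of the root subgroups in a maximal unipotent subgroup of rank two. The coordinates of the two simple roots are unchanged, and they sit at the two ends of the braid. The position $k$ cannot be in the interior of the braid, because deleting an interior letter gives a non-reduced word. $\square$\\

For $m\in\Q^\ell$ let $\nu_m$ be the monomial valuation of $\C(C_w)$ with $\nu_m(b_k)=m_k$. We call such valuations \emph{toric}. A divisorial valuation of the function field of a torus is monomial exactly when the invariant volume form has a pole along it (see [GHK, Section 1]). So by Lemma \ref{l:chart} the set of toric valuations does not depend on the chart, although the vector $m$ does.

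\begin{lemma}\label{l:inv}
The valuation $\nu_m$ is $U$-invariant if and only if all $m_k\ge0$. In that case it is $B$-invariant, and $\nu_m(f)\le0$ for every non-zero $f\in\C[C_w]$.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{l:inv}}:
The chart $\y_\ii$ extends to an open subset $\mathbb{A}^\ell$ of the Bott--Samelson variety, in which the $\{b_k=0\}$ are the $B$-stable divisors. A monomial valuation with weights $m_k\ge0$ does not depend on the choice of local equations for these divisors, so it is $B$-invariant.

Conversely, suppose that $\nu_m$ is $U$-invariant. Then differentiation along $e_i$ does not decrease $\nu_m$. The derivative of $\sigma_w$ is $\pm\sigma_w\sum_{k:i_k=i}b_k$, so all $m_k\ge0$. Lastly, $\{f:\nu_m(f)>0\}$ is a $U$-stable subspace of $\C[C_w]$. If it were non-zero it would contain a non-zero $U$-invariant, that is, a non-zero constant. $\square$\\

For an invariant toric valuation $\nu$ and a prefix $v$ put $h_\nu(v)=-\nu(\sigma_v)$. If $v=w_l$ and $\nu=\nu_m$, then
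\begin{equation}\label{e:h}
h_\nu(v)=\sum_{k\le l}h_{k,l}\,m_k\ge0,\qquad\text{with equality if and only if } m_1=\dots=m_l=0.
\end{equation}

\begin{prop}\label{p:key}
Let $\mathcal T$ be a set of invariant toric valuations. Among the prefixes $u$ of $w$ such that $h_\nu(u)=0$ for all $\nu\in\mathcal T$, there is one, $v$, of which all the others are prefixes. Moreover
$$\{f\in\C[C_w]:\nu(f)\ge0\text{ for all }\nu\in\mathcal T\}=\C[C_v].$$
\end{prop}

\noindent\textit{Proof of Proposition \ref{p:key}}:
Call the left hand side $\mathcal A$. It is a $B$-stable subalgebra. We first show, by induction on $\ell$, that $\mathcal A=\C[C_v]$ for some prefix $v$. If $\mathcal A=\C$ we take $v=e$.

Otherwise $\mathcal A/\C$ contains a non-zero $T$-eigenvector fixed by $U$. Lift it to $f\in\mathcal A$ with $f(wB)=0$. Then $u\mapsto f(uwB)$ is a non-zero homomorphism $U\to\C$ and a $T$-eigenvector, so it is non-trivial on exactly one subgroup $\x_i$. This subgroup moves $wB$, so $w=s_iw'$ with $w'$ shorter than $w$. For a reduced word beginning with $i$, the function $z_1=b_1^{-1}$ defines a homomorphism of the same kind. Hence $f$ is a multiple of $b_1^{-1}$, and so $m_1=0$ for every $\nu_m\in\mathcal T$.

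Now write any element of $\C[C_w]$ as $F=\sum z^dF_d$ with $F_d\in\C[C_{w'}]$, and write $m=(0,m')$. We may compute $\nu_m(F)$ by giving $b_1$ a general value in $\C^*$. By \eqref{e:split} and the $B$-invariance of $\nu_{m'}$,
$$\nu_m(F)=\nu_{m'}\Big(\sum_d b_1^{-d}F_d\circ g_i(b_1)\Big)=\nu_{m'}\Big(\sum_d b_1^{-d}F_d\Big)=\min_d\nu_{m'}(F_d).$$
By induction $\mathcal A=\C[z]\otimes\C[C_{v'}]$ for a prefix $v'$ of $w'$. This is $\C[C_v]$ for $v=s_iv'$.

Since $\sigma_v\in\mathcal A$, we have $h_\nu(v)=0$ for all $\nu\in\mathcal T$. If $u$ is another prefix with this property, then $\C[C_u]\subset\mathcal A$ by \eqref{e:h}. So $\pi_u$ is constant on the fibres of $\pi_v$. Each positive root subgroup fixing $vB$ then fixes $uB$, which says that $\Phi_u\subset\Phi_v$. $\square$

\section{A canonical divisor in each class}

In this section we carry out iterated adjunction. Let $S$ be a torus with character lattice $M$, characters $\chi^y$ for $y\in M$, and invariant volume form $\omega_S$.

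\begin{defn}
An \emph{admissible variety} is a normal projective $B\times S$-variety $X$, containing $C_w\times S$ as a dense open orbit, such that $\omega_w\wedge\omega_S$ has a pole along every prime divisor in the complement. These are the \emph{boundary divisors}, and the letter $D$ always denotes one of them.
\end{defn}

In each chart the valuation of $D$ is monomial. It is given by an invariant toric valuation $\nu_D$ of $\C(C_w)$ together with a vector $\xi_D\in M^*$. We write $h_D$ for $h_{\nu_D}$.

The Bott--Samelson variety of $\ii$ is admissible, and its $k$th boundary divisor has $m$ equal to the $k$th unit vector. Suppose that $w$ is minimal in $wW_P$. The Schubert variety $\overline{BwP/P}$ is normal and is a birational image of the Bott--Samelson variety, so it is admissible too. In any chart, its Schubert divisor for $w'$ is given by the $k$th unit vector, where deleting $i_k$ gives $w'$. A horospherical variety is admissible because its open $G$-orbit is a torus bundle over some $G/P$. Each of its $\nu_D$ is trivial or comes from a Schubert divisor.

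Let $v$ be a prefix of $w$, and let $M'\subset M$ be a saturated sublattice, with quotient torus $S\to S'$. We call $\pi:C_w\times S\to C_v\times S'$ a \emph{standard projection}. We say that $D$ is \emph{horizontal} for $\pi$ if $h_D(v)=0$ and $\xi_D$ vanishes on $M'$, and \emph{vertical} otherwise.

For any dominant rational map $\pi$, the class $N_\pi$ is that of $-\dv(\pi^*\omega)$. Here $\omega$ is a non-zero rational top form on the target, and orders of vanishing are taken in the sheaf of forms on the smooth locus of $X$. For a standard projection we have the preferred representative
$$A_\pi=-\dv\pi^*(\omega_v\wedge\omega_{S'}).$$

\begin{lemma}\label{l:normal}
The divisor $A_\pi$ is effective, and
$$A_\pi=\dv(\sigma_v)+\sum_{D\text{ vertical}}(1+h_D(v))D.$$
\end{lemma}

\noindent\textit{Proof of Lemma \ref{l:normal}}:
On $C_w\times S$ the map $\pi$ is smooth, so there $A_\pi=\dv(\sigma_v)$ by Lemma \ref{l:chart}. In a chart with $v=w_l$, the map $\pi$ is a quotient of tori and $D$ is a toric divisor. The pullback of the invariant form has a simple pole along $D$ if $D$ is vertical, and has order zero otherwise. Since $\sigma_v$ has order $-h_D(v)$ along $D$, the formula follows. $\square$\\

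From now on we represent $N_\pi$ by the sum over vertical divisors in Lemma \ref{l:normal}. As $C_w\times S$ has trivial class group, every class on $X$ has the form $L=\sum\lambda_DD$. Put
$$\Pi(L)=\{y\in M_\Q:\lambda_D+\langle\xi_D,y\rangle\ge0\text{ for all }D\}.$$
If $\Pi(L)$ is non-empty, call $D$ \emph{tight} for $L$ if its inequality is an equality on all of $\Pi(L)$. Moving away from a point of the relative interior of $\Pi(L)$ shows the following.
\begin{equation}\label{e:farkas}
\text{If $\langle\xi_D,\delta\rangle\ge0$ for all tight $D$, then $\langle\xi_D,\delta\rangle=0$ for all tight $D$.}
\end{equation}

\begin{lemma}\label{l:iitaka}
A positive multiple of $L$ has a non-zero section if and only if $\Pi(L)\ne\emptyset$. In that case the Iitaka fibration of $L$ is a standard projection. Its prefix $v$ is the largest one with $h_D(v)=0$ for all tight $D$, and its lattice $M'$ is the common kernel of the $\xi_D$ for tight $D$.
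\end{lemma}

\noindent\textit{Proof of Lemma \ref{l:iitaka}}:
A function $\sum f_y\chi^y$, with $f_y\in\C[C_w]$, is a section of $dL$ if and only if
$$\nu_D(f_y)+\langle\xi_D,y\rangle+d\lambda_D\ge0$$
for all $D$ and all $y$ with $f_y\neq0$. By Lemma \ref{l:inv} this forces $y\in d\,\Pi(L)$. It then forces $\nu_D(f_y)\ge0$ for tight $D$, so $f_y\in\C[C_v]$ by Proposition \ref{p:key}.

Conversely, take $y_0$ in the relative interior of $\Pi(L)$. For $f\in\C[C_v]$ and $y\in M'$, the function $f\chi^{y+dy_0}$ is a section of $dL$ when $d$ is large and divisible. So the ratios of sections generate exactly the function field of $C_v\times S'$. $\square$

\begin{prop}\label{p:tower}
The process \eqref{e:process} is well defined for every $L=\sum\lambda_DD$. Each $\pi_j$ is a standard projection, given by some $(v_j,M_j)$. The element $v_{j+1}$ is a prefix of $v_j$, and $M_{j+1}\subset M_j$. The $c_j$ are rational, $c_j>0$ for $j\ge2$, and $\pi_{r+1}$ is constant for some $r$.
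\end{prop}

\noindent\textit{Proof of Proposition \ref{p:tower}}:
Let $T_j$ be the set of divisors tight for $L_j$ if $j\ge2$, and let $T_1=\emptyset$. Suppose that $\pi_j$ is a non-constant standard projection. Then $A_{\pi_j}$ is effective and non-zero, so $\Pi(L_j-cN_{\pi_j})$ is empty for large $c$.

If $j=1$ then every $D$ is vertical, so this set is non-empty for $c\ll0$. If $j\ge2$ then the divisors in $T_j$ are horizontal by Lemma \ref{l:iitaka}, so it is non-empty for small $c>0$. Thus $c_j$ is the value of a rational linear program, and $\pi_{j+1}$ is standard by Lemma \ref{l:iitaka}.

For $j\ge2$ we have $\Pi(L_{j+1})\subset\Pi(L_j)$, and the coefficients of the divisors in $T_j$ do not change. So $T_j\subset T_{j+1}$, which gives the two inclusions. By the maximality of $c_j$, some divisor vertical for $\pi_j$ lies in $T_{j+1}$. It is horizontal for $\pi_{j+1}$, so the dimension of the target drops at each step. $\square$\\

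Since $M_{r+1}=0$, the set $\Pi(L_{r+1})$ is a single point $y$. The only effective $\Q$-divisor in the class of $L_{r+1}$ is $E=L_{r+1}+\dv(\chi^y)$. Write $E=\sum\epsilon_DD$.

\begin{defn}
The \emph{canonical divisor} in the class of $L$ is
$$\Theta_L=\sum_{j=1}^rc_jA_{\pi_j}+E=L+\dv\Big(\chi^y\prod_j\sigma_{v_j}^{c_j}\Big).$$
\end{defn}

Put $\tau_j=c_1+\dots+c_j$, and let $j(D)$ be the last $j$ for which $D$ is vertical for $\pi_j$. Comparing the coefficients of $D$ in the two expressions for $\Theta_L$ gives
\begin{equation}\label{e:level}
\lambda_D+\langle\xi_D,y\rangle-\sum_jc_jh_D(v_j)=\tau_{j(D)}+\epsilon_D.
\end{equation}
Here $\epsilon_D\ge0$. If $D\in T_{j+1}$ is vertical for $\pi_j$, then $j(D)=j$ and $\epsilon_D=0$.

\section{The superpotential}

Let $G^\vee$ be the group of the transposed Cartan matrix, and let $S^\vee$ be the torus with cocharacter lattice $M$. Put $C_w^\vee=B^\vee_-\backslash B_-^\vee wB_-^\vee$. It contains $U^\vee\cap B_-^\vee wB_-^\vee$ as an open subset, with toric charts
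$$\x_\ii^\vee(a)=\x^\vee_{i_1}(a_1)\cdots\x^\vee_{i_\ell}(a_\ell).$$
The function $a_1+\dots+a_\ell$ does not depend on $\ii$.

The anti-automorphism exchanging $\x_i^\vee$ and $\y_i^\vee$ identifies $C_w^\vee$ with the Schubert cell of $G^\vee$ for $w^{-1}$. It identifies $\x_\ii^\vee$ with the chart of the reversed word. So \emph{all of Section 3 applies to $C_w^\vee$, with suffixes in place of prefixes}.

For a Laurent polynomial $\Psi$ in the $a_k$, let $\Trop\Psi(n)$ be the minimum of $\langle\mu,n\rangle$ over its exponents $\mu$.

\begin{defn}\label{d:mirror}
A \emph{mirror function} for $D$ is a function $\Psi_D\in\C[C_w^\vee]$ with the following properties in every chart $\x_\ii^\vee$. Its coefficients are non-negative, and
\begin{equation}\label{e:recip}
\Trop\Psi_D(n)=-\sum_{l=1}^\ell(n_l-n_{l+1})\,h_D(w_l)\qquad\text{whenever }n_1\ge\dots\ge n_\ell,
\end{equation}
where $n_{\ell+1}=0$. A \emph{superpotential} for $X$ is a function
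$$\W_q=a_1+\dots+a_\ell+\sum_Dq_D\,\zeta^{\xi_D}\Psi_D\qquad\text{on }(U^\vee\cap B_-^\vee wB_-^\vee)\times S^\vee$$
in which each $\Psi_D$ is a mirror function for $D$.
\end{defn}

The right hand side of \eqref{e:recip} is the order of $\prod\sigma_{w_l}^{n_l-n_{l+1}}$ along $D$. So \eqref{e:recip} is the usual requirement that a tropicalised term of the superpotential computes orders of vanishing [BK], [GHKK], imposed only for these products of minors. Taking $n=\pm(1,\dots,1)$ shows that $\Psi_D$ is homogeneous of degree $-h_D(w)$. If $\nu_D$ is trivial we may take $\Psi_D=1$.

Let $\phi_\ell,\dots,\phi_1$ be the coordinates on $C_w^\vee$ which correspond to the coordinates $z_1,\dots,z_\ell$ of the reversed word.

\begin{lemma}\label{l:schubert}
Suppose that $\nu_D$ is the valuation of the Schubert divisor obtained by deleting $i_k$ from $\ii$. Then $\phi_k$ is a mirror function for $D$.
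\end{lemma}

\noindent\textit{Proof of Lemma \ref{l:schubert}}:
By Lemma \ref{l:z}(2) the function does not depend on $\ii$. By Lemma \ref{l:z}(1) it is a homogeneous Laurent polynomial in $a_k,\dots,a_\ell$ with non-negative coefficients. Its least degree in $a_1,\dots,a_l$ is $-h_{k,l}$ for $l\ge k$, and one monomial attains all of these. By \eqref{e:h}, $h_D(w_l)$ equals $h_{k,l}$ for $l\ge k$ and $0$ for $l<k$. This gives \eqref{e:recip}. $\square$

\begin{remark}\label{r:exist}
Lemma \ref{l:schubert} provides superpotentials for all Schubert, toric and horospherical varieties. When the Cartan matrix is symmetric, a mirror function for an arbitrary $\nu_D=\nu_m$ is the dual canonical basis element of $\C[C_w^\vee]$ with leading PBW monomial $\prod\phi_k^{m_k}$. This is because such elements are positive and pointed in every cluster [KK]. Nothing below depends on this remark or on the choice of mirror functions.
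\end{remark}

\begin{lemma}\label{l:coeff}
Let $\Psi\in\C[C_w^\vee]$ and $v=w_l$.
\begin{enumerate}
\item Expand $\Psi$ in monomials in $a_{l+1},\dots,a_\ell$. Each coefficient lies in $\C[C_v^\vee]$, and does not depend on the reduced word chosen for $v$.
\item If $\Psi$ is a mirror function for $D$ and $h_D(v)=0$, then $\Psi$ does not involve $a_1,\dots,a_l$. Hence it lies in $\C[C^\vee_{v^{-1}w}]$.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof of Lemma \ref{l:coeff}}:
Fix values of $a_{l+1},\dots,a_\ell$ in $\C^*$. The product of the last $\ell-l$ factors of $\x^\vee_\ii(a)$ lies in $B_-^\vee v^{-1}wB_-^\vee$, so right multiplication by it maps $C_v^\vee$ into $C_w^\vee$. Thus each such specialisation of $\Psi$ is a regular function on $C_v^\vee$. The coefficients are linear combinations of these specialisations, which proves (1).

For (2), apply \eqref{e:recip} to $n=(1,\dots,1,0,\dots,0)$ with $l$ ones. It shows that every monomial of $\Psi$ has non-negative degree in $a_1,\dots,a_l$. But by Lemma \ref{l:z}(1), the ring $\C[C_v^\vee]$ is generated by homogeneous elements of negative degree. So the coefficients in (1) are constants. $\square$

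\section{Critical points of $\W$}

A $\K$-point of the mirror is \emph{positive} if its coordinates in one chart, and hence in all charts, lie in $\K_{>0}$. Fix a superpotential for $X$ and parameters $q_D\in\K_{>0}$. Put $\lambda_D=\val q_D$ and $L=\sum\lambda_DD$, and keep the notation of Section 4.

Call a reduced word of $w$ \emph{adapted} if every $v_j$ is one of its $w_l$. Such words exist by Proposition \ref{p:tower}. Put $\ell_j=\ell(v_j)$, and define $n_1\ge\dots\ge n_\ell$ by
$$n_k=\tau_j\qquad\text{for }\ell_{j+1}<k\le\ell_j.$$
We call these positions $k$ the $j$th \emph{layer}. A layer can be empty if $S$ is non-trivial.

\begin{theorem}\label{t:main}
The function $\W_q$ has a unique positive critical point $p_q$. In the chart of any adapted word its valuation is $(n,y)$. Moreover $\val\W_q(p_q)=c_1$.
\end{theorem}

We work in an adapted chart. The \emph{terms} of $\W_q$ are the $a_k$ and the monomials of the $q_D\zeta^{\xi_D}\Psi_D$. They all have positive coefficients. The \emph{level} of a term is its valuation at a point of valuation $(n,y)$. So $a_k$ has level $n_k$. By \eqref{e:recip} and \eqref{e:level},
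\begin{equation}\label{e:minlevel}
\text{the least level of a term of $q_D\zeta^{\xi_D}\Psi_D$ is $\tau_{j(D)}+\epsilon_D$.}
\end{equation}
Given $\delta\in\Q^\ell\times M_\Q$, the \emph{slope} of a term is the pairing of its exponent with $\delta$.

\begin{lemma}\label{l:slope}
For each $\delta\ne0$ there is a $j$ such that:
\begin{enumerate}
\item every term of non-zero slope has level at least $\tau_j$;
\item some term of level $\tau_j$ has negative slope.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof of Theorem \ref{t:main}}:
By Lemma \ref{l:slope}(2), the origin is in the interior of the Newton polytope of $\W_q$. Over $\R$, a Laurent polynomial with these exponents and positive coefficients is proper and strictly convex in logarithmic coordinates. So it has a unique positive critical point. This is a first order statement, so it also holds over the real closed field $\K$.

Write the valuation of $p_q$ as $(n,y)+\delta$ and suppose that $\delta\ne0$. At $p_q$, the valuation of a term is its level plus its slope. The logarithmic derivative of $\W_q$ in the direction $\delta$ vanishes at $p_q$, so
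$$\sum_{\text{slope}>0}\text{slope}\cdot\text{term}(p_q)=\sum_{\text{slope}<0}|\text{slope}|\cdot\text{term}(p_q).$$
There is no cancellation on either side. By Lemma \ref{l:slope} the left side has valuation greater than $\tau_j$, and the right side has valuation less than $\tau_j$. This is a contradiction, so $\delta=0$. Finally, $\val\W_q(p_q)$ is the least level of any term, which is $\tau_1=c_1$. $\square$\\

\noindent\textit{Proof of Lemma \ref{l:slope}}:
Write $\delta=(\delta^a,\delta^\zeta)$. Let $F_j$ be the space of those $\delta$ for which $\delta^a$ is supported in the first $\ell_j$ positions and $\delta^\zeta\in(M_j)_\Q$. These spaces decrease from the whole space $F_1$ to $F_{r+1}=0$. Choose $j$ with $\delta\in F_j\setminus F_{j+1}$.

(1) If $a_k$ has non-zero slope then $k\le\ell_j$, so $n_k\ge\tau_j$. If $D$ is horizontal for $\pi_j$, then all its terms have slope zero by Lemma \ref{l:coeff}(2). If $D$ is vertical, then all its terms have level at least $\tau_j$ by \eqref{e:minlevel}.

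(2) Suppose that every term of level $\tau_j$ has non-negative slope. Let $u=v_{j+1}^{-1}v_j$ be the element spelled by the $j$th layer, and let $\delta'$ be the restriction of $\delta^a$ to this layer. The terms $a_k$ in the layer show that $\delta'\ge0$. So $\delta'$ defines an invariant toric valuation $\nu_{\delta'}$ on $C_u^\vee$.

Let $T'$ be the set of divisors in $T_{j+1}$ which are vertical for $\pi_j$, and let $D\in T'$. The least level of its terms is $\tau_j$. Since $h_D(v_{j+1})=0$, Lemma \ref{l:coeff}(2) shows that $\Psi_D$ involves only the variables of the $j$th layer and the later variables $a_k$ with $k>\ell_j$. Let $\overline\Psi_D$ be obtained from $\Psi_D$ by keeping the monomials which give terms of level $\tau_j$, and setting the later variables equal to $1$.

Now $\Psi_D$ is homogeneous and $n$ is constant on the layer. So the level of one of its terms depends only on the exponents of the later variables. Thus $\overline\Psi_D$ is a sum of coefficients as in Lemma \ref{l:coeff}(1), applied to $v_{j+1}^{-1}w$ and its prefix $u$. It is therefore a non-zero element of $\C[C_u^\vee]$, independent of the reduced word used for the layer.

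Since $\delta^a$ vanishes in the later positions, our assumption says that
\begin{equation}\label{e:assume}
\langle\xi_D,\delta^\zeta\rangle+\nu_{\delta'}(\overline\Psi_D)\ge0\qquad\text{for all }D\in T'.
\end{equation}
By Lemma \ref{l:inv} the second summand is at most zero, so $\langle\xi_D,\delta^\zeta\rangle\ge0$ for $D\in T'$. For the other divisors in $T_{j+1}$ this pairing is zero. By \eqref{e:farkas} it is zero for all of $T_{j+1}$, that is, $\delta^\zeta\in(M_{j+1})_\Q$. As $\delta\notin F_{j+1}$, we must have $\delta'\neq0$. Also \eqref{e:assume} now reads $\nu_{\delta'}(\overline\Psi_D)\ge0$.

Apply Proposition \ref{p:key} to $C_u^\vee$ and the single valuation $\nu_{\delta'}$. It shows that all the $\overline\Psi_D$ lie in $\C[C^\vee_{u'}]$ for one suffix $u'$ of $u$. This suffix is proper because $\delta'\ne0$. Choose a reduced word for $u$ which ends with a word for $u'$, and let $i$ be its first letter. Using it for the $j$th layer gives another adapted word.

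In the new chart no $\overline\Psi_D$ involves the first variable of the layer. Since all coefficients are non-negative, none of the monomials of $\Psi_D$ which attain $\Trop\Psi_D(n)$ involves $a_1,\dots,a_{\ell_{j+1}+1}$. So $\Trop\Psi_D(n)$ does not change when we add a small positive number to the first $\ell_{j+1}+1$ entries of $n$. By \eqref{e:recip}, this means that $h_D(v_{j+1}s_i)=0$ for all $D\in T'$.

The same holds for the other $D\in T_{j+1}$, because they have $h_D(v_j)=0$. But by Lemma \ref{l:iitaka}, $v_{j+1}$ is the largest prefix on which $h_D$ vanishes for all $D\in T_{j+1}$. This contradiction proves (2). $\square$

\begin{example}
Let $X$ be the singular Schubert fourfold in $SL_4/B$ with $\ii=(2,1,3,2)$. Deleting any one letter gives a Schubert divisor. We have $-K_X=4D_1+3D_2+3D_3+2D_4$ and
$$\W_q=a_1+a_2+a_3+a_4+q_1\frac{a_1+a_4}{a_1a_2a_3a_4}+\frac{q_2}{a_2a_4}+\frac{q_3}{a_3a_4}+\frac{q_4}{a_4}.$$
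Take $L=10D_1+3D_2+9D_3+5D_4$. Then $c_1=1$ and $D_2$ becomes tight, so $v_2=s_2s_3$ and $N_{\pi_2}=3D_1+2D_3$. Next $c_2=2$ and $D_1$ becomes tight, so $v_3=e$ and $E=2D_3+3D_4$.

The adapted word is $(2,3,1,2)$. In the original chart the tropical critical point is therefore $(3,1,3,1)$. The terms of level $1$ are $a_2+a_4+q_2/(a_2a_4)$, and those of level $3$ are $a_1+a_3+q_1/(a_1a_2a_3)$. These are two copies of the superpotential of $\mathbb{P}^2$, one for each stage of the tower.
\end{example}

\section{Ideal fillings}

In this section $X=\overline{BwP/P}$ is a Schubert variety. Let $R\subset\Phi_w$ be the set of roots $\beta$ for which $s_\beta w$ indexes a Schubert divisor $D_\beta$ of $X$. By \eqref{e:h}, $D_\beta$ is vertical for $\pi_v$ exactly when $\beta\in\Phi_v$. We record the tropical critical point as the function $\beta_k\mapsto n_k$ on $\Phi_w$. This function does not depend on the adapted word.

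\begin{defn}
A prefix $v$ is \emph{closed} if $v\alpha_i\in R$ whenever $vs_i$ is a longer prefix of $w$. An \emph{ideal filling} is a function $n:\Phi_w\to\Q$ such that every non-empty set $\{\beta:n_\beta\ge c\}$ is the inversion set of a closed prefix.
\end{defn}

\begin{prop}
As $q$ ranges over $\K_{>0}^R$, the tropical critical points of $\W_q$ are exactly the ideal fillings.
\end{prop}

\noindent\textit{Proof}:
Each $v_j$ is the largest prefix whose inversion set avoids a certain subset of $R$, so it is closed. By Theorem \ref{t:main} the tropical critical point is then an ideal filling.

Conversely, a closed prefix $v$ is the largest prefix whose inversion set avoids $R\setminus\Phi_v$. Indeed $v$ is a prefix of the largest one by Proposition \ref{p:key}, and it cannot be extended. An ideal filling amounts to a chain of closed prefixes $w=v_1>\dots>v_r>e$ and numbers $c_j$ with $c_j>0$ for $j\ge2$. Take $L=\sum c_jN_{\pi_{v_j}}$. For $j\ge 2$, the divisors tight for $\sum_{j'\ge j}c_{j'}N_{\pi_{v_{j'}}}$ are the $D_\beta$ with $\beta\in R\setminus\Phi_{v_j}$, and these sets increase strictly with $j$. By Lemma \ref{l:iitaka}, iterated adjunction returns the given $v_j$ and $c_j$. $\square$

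\begin{remark}
For $G/B$ in finite type, $R$ is the set of simple roots. The inversion sets of the closed prefixes are the sets of roots of the nilradicals of the standard parabolics. So a filling is ideal exactly when each $n_\beta$ is the maximum of $n_{\alpha_i}$ over the support of $\beta$. In type $A$ this is the condition of [J, Section 6].
\end{remark}

\section{The conjecture about $\omega_\lambda^{-1}$ and $p_\lambda$}

Now let $G$ be a simply connected simple group and let $w_0$ be the longest element of its Weyl group. We recall the definitions of [J], which make sense in every type. For $\lambda$ dominant, the superpotential $\W_{t^\lambda}$ is defined on the elements $u_1\dot w_0t^{-\lambda}u_2\in B_-^\vee$ with $u_1,u_2\in U^\vee$. It is the sum of the simple root coordinates of $u_1$ and $u_2$, and $p_\lambda$ is its positive critical point.

Fix a reduced word $\ii$ of $w_0$. The vector $\nu^\vee_{\lambda,\ii}(p_\lambda)$ is $\val(z)$, where $u_1=\eta^{w_0,e}(\x^\vee_{-\ii}(z))$ in the notation of [BZ]. For a section $\sigma$ of $\mathcal L_\lambda$, the vector $\nu_{\lambda,\ii}(\sigma)$ is the lexicographically largest exponent of $\sigma/\sigma_{\mathrm{lw}}$ in the chart $\y_\ii$, where $\sigma_{\mathrm{lw}}$ is the lowest weight section.

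Let $\omega_P$ be Rietsch's logarithmic volume form on the open Richardson variety $\mathcal R_{w_P,w_0}$, viewed as an open subset of $G/P$. Suppose that $\lambda=\sum c_P\lambda_P$ over a chain of parabolics, with $c_P\in\mathbb{Z}_{\ge0}$. For $SL_n$ these are the weights with $p_\lambda$ integral [J, Corollary 6.6]. Then $\omega_\lambda^{-1}$ is the product of the pullbacks of the sections $\omega_P^{-c_P}$.

\begin{theorem}
For every such $\lambda$ and every $\ii$ we have $\nu_{\lambda,\ii}(\omega_\lambda^{-1})=\nu^\vee_{\lambda,\ii}(p_\lambda)$.
\end{theorem}

\noindent\textit{Proof}:
Apply our results to $X=G/B$ and $w=w_0$, using $u_1$ as the point of the mirror. Write $B_-^\vee u_1=B_-^\vee\dot w_0^{-1}u_-$ with $u_-\in U^\vee_-$. The $\phi_k$ are the root coordinates of $u_-$, and $u_2^{-1}=t^\lambda\dot w_0^{-1}u_-\dot w_0t^{-\lambda}$. So the $i$th simple root coordinate of $u_2$ is $t^{\langle\lambda,\alpha_i^\vee\rangle}\phi_k$, where $\beta_k=\alpha_i$. Hence $\W_{t^\lambda}$ is the superpotential of Lemma \ref{l:schubert} for $L=\sum\langle\lambda,\alpha_i^\vee\rangle D_{\alpha_i}$.

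Let $\theta$ be the automorphism of $G$ exchanging $\x_i$ and $\y_i$, and define an automorphism of $G/B$ by $\iota(gB)=\theta(g)\dot w_0B$. It takes the divisor of $\sigma_{\mathrm{lw}}$ to $L$. Put $v=w_Pw_0$. Then $\iota$ takes the fibration over $G/P$ to $\pi_v$, and $\mathcal R_{w_P,w_0}$ to $C_v^\circ$. The form $\omega_P$ has at most simple poles, and $\omega_v$ has a pole along every component of the complement of $C_v^\circ$. So after applying $\iota$ we have $-\dv\omega_P\le-\dv\omega_v$. These divisors are linearly equivalent, so they are equal.

On $G/B$ the effective classes are the dominant weights, and their Iitaka fibrations are the projections to the varieties $G/P$. So iterated adjunction gives the expression $\lambda=\sum c_P\lambda_P$, with $E=0$. It follows that $\iota$ takes the divisor of $\omega_\lambda^{-1}$ to $\Theta_L$. Therefore, up to a scalar,
$$\frac{\omega_\lambda^{-1}}{\sigma_{\mathrm{lw}}}\big(\y_\ii(b)\big)=f\big(\x_{i_1}(b_1)\cdots\x_{i_\ell}(b_\ell)\big),\qquad\text{where}\quad f(u)=\prod_j\sigma_{v_j}(u\dot w_0B)^{c_j}.$$

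We now use three known facts about the dual canonical basis of $\C[U]$.
\begin{itemize}
\item The monomials in the flag minors $u\mapsto\Delta_{\varpi_i}(u\dot w_l)$ of one reduced word belong to the basis, and their Lusztig parameters for that word are additive. The parameter of this minor is the indicator vector of $\{k\le l:i_k=i\}$. See [C], [Ki].
\item The map from Lusztig parameters for $\ii'$ to string parameters for $\ii$ is the tropicalisation of $(\eta^{w_0,e}\circ\x^\vee_{-\ii})^{-1}\circ\x^\vee_{\ii'}$ [BZ, Theorem 5.7].
\item The string parameter of a basis element is the lexicographically largest exponent of its value at $\x_{i_1}(b_1)\cdots\x_{i_\ell}(b_\ell)$ [Ka].
\end{itemize}
Let $\ii'$ be an adapted word. We have $\sigma_v(u\dot w_0B)=\prod_i\Delta_{\varpi_i}(u\dot v)$. So by the first fact $f$ is the basis element with Lusztig parameter $n$ for $\ii'$. By Theorem \ref{t:main}, $n$ is also the valuation of $p_\lambda$ in the chart $\x^\vee_{\ii'}$. By the second fact $\nu^\vee_{\lambda,\ii}(p_\lambda)$ is the string parameter of $f$, and by the third this equals $\nu_{\lambda,\ii}(\omega_\lambda^{-1})$. $\square$

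\end{document}
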